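\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{A pointwise converse for rearranged Fourier inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rearrangement estimate of Jodeit and Torchinsky for the Fourier transform is shown to have a pointwise converse. If two radially non-increasing functions $F$ and $G$ on $\R^n$ are related as that estimate permits, then there is a single function $f$ with $|f|\le C_nG$ and $|\hat f|\ge F$. As a consequence, an explicit necessary and sufficient condition is obtained for the Fourier inequality between the Lorentz spaces $\Lambda_p(w)$ and $\Lambda_q(u)$, for all $0<p,q<\infty$ and with no restriction on the weights. The same condition bounds the best constant in the weighted Lebesgue space inequality from both sides.
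\end{abstract}

\maketitle

\section{Introduction}

Let $\hat f(y)=\int_{\R^n}e^{-2\pi ix\cdot y}f(x)\,dx$. Exactly how much can the method of rearrangements say about the inequality
\begin{equation}\label{Leb}
\bigg(\int_{\R^n}|\hat f|^qU\bigg)^{1/q}\le C\bigg(\int_{\R^n}|f|^pW\bigg)^{1/p},\qquad f\in L^1(\R^n)?
\end{equation}
The method has two steps. Write $f^*$ for the non-increasing rearrangement of $f$, and set $u=U^*$ and $1/w=(1/W)^*$. The first step is to note that \eqref{Leb} follows, with the same constant, from
\begin{equation}\label{Lor}
\bigg(\int_0^\infty(\hat f)^*(t)^qu(t)\,dt\bigg)^{1/q}\le C\bigg(\int_0^\infty f^*(t)^pw(t)\,dt\bigg)^{1/p},\qquad f\in L^1(\R^n);
\end{equation}
see \cite[Proposition 1.1]{RS}. For general $u$ and $w$, this is the Fourier inequality between the Lorentz spaces $\Lambda_p(w)$ and $\Lambda_q(u)$. The second step is to deduce \eqref{Lor} from the estimate of Jodeit and Torchinsky \cite{JT},
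\begin{equation}\label{JT}
\int_0^z(\hat f)^*(t)^2\,dt\le D\int_0^z\bigg(\int_0^{1/t}f^*\bigg)^2dt,\qquad z>0.
\end{equation}
Such an estimate holds for every linear operator that is bounded from $L^1$ to $L^\infty$ and from $L^2$ to $L^2$.

For $1<p\le q<\infty$ the method was worked out in \cite{H,JS,M}; see also \cite{BH}. Rastegari and Sinnamon \cite[Theorems 2.1, 2.2 and 3.4]{RS} gave a list of sufficient conditions for $0<q<p$, $p>1$, and showed that the natural Hardy condition does not suffice when $1<q<2<p$. Lorentz space inequalities with non-monotone weights were studied in \cite{BH,S,RS0} and \cite[Section 5]{RS}, with characterizations in restricted ranges of indices or under extra hypotheses on the weights. Rearrangement-invariant norms are treated in \cite{KRS}.

The strongest earlier result we know of is due to Saucedo and Tikhonov \cite{ST}. Using duality and factorization, they proved that for a large class of pairs of spaces the Fourier transform is bounded only if all operators of types $(1,\infty)$ and $(2,2)$ are bounded. From this they characterized \eqref{Leb} for radially non-increasing $U$ and $1/W$, when $1\le p\le\infty$ and $0<q\le\infty$. Their theorem compares operator norms, and it requires the target space to be a Banach function space up to taking a power. For $\Lambda_q(u)$ this forces the primitive of $u$ to be doubling.

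We prove a pointwise statement, in which no spaces appear. Theorem \ref{main} says that any two non-increasing functions that \eqref{JT} allows in the roles of $f^*$ and $(\hat f)^*$ are realized, up to a constant, by one function $f$: its modulus lies below the radial version of the first, and the modulus of $\hat f$ lies above the radial version of the second. This is in the spirit of the theorem of de Leeuw, Kahane and Katznelson \cite{dLKK}, that every square summable sequence is dominated by the Fourier coefficients of a continuous function, and of its extension by Nazarov \cite{N}. Here, however, $f$ is subject to an arbitrary monotone majorant, and the lower bound holds on all of $\R^n$. The proof, in Section \ref{converse}, is an explicit construction.

In Section \ref{explicit} we characterize \eqref{Lor} for all weights and all $0<p,q<\infty$. One condition replaces the list in \cite{RS}, and it is necessary as well as sufficient. Section \ref{lebesgue} returns to \eqref{Leb}. There we obtain a necessary condition for arbitrary weights, and a characterization for a class of weights that need be neither radial nor monotone. We do not characterize \eqref{Leb} for all pairs of weights. Fourier coefficients are considered in Section \ref{other}, and the examples of Section \ref{examples} show the limits of the main theorem.

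We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $n$ and on any indices $p,q$ that are present, and $A\approx B$ if $A\lesssim B\lesssim A$. Weights take values in $[0,\infty]$, and $0\cdot\infty=0$. A radial function on $\R^n$ and its profile on $(0,\infty)$ are denoted by the same symbol.

\section{A converse to the Jodeit--Torchinsky estimate}\label{converse}

Let $\D$ be the class of non-negative, non-increasing, right continuous functions on $(0,\infty)$. For $G\in\D$ put $G^\circ(x)=G(\omega_n|x|^n)$, where $\omega_n$ is the volume of the unit ball. For $G\ge0$ let
\[
N_z(G)^2=\int_0^z\bigg(\int_0^{1/t}G\bigg)^2dt=\int_{1/z}^\infty\bigg(\frac1t\int_0^tG\bigg)^2dt.
\]
Following \cite{ST}, for $F,G\in\D$ we write $F\prec G$ if $\int_0^zF^2\le N_z(G)^2$ for all $z>0$. Thus \eqref{JT} reads $(\hat f)^*\prec D^{1/2}f^*$.

\begin{thm}\label{main}
There is a constant $C_n$, depending only on $n$, with the following property. If $F,G\in\D$, $G\in L^1+L^2$ and $F\prec G$, then there is a radial function $f$ on $\R^n$ such that
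\[
|f|\le C_nG^\circ\qquad\text{and}\qquad|\hat f|\ge F^\circ
\]
almost everywhere. If $G\in L^1$, the second inequality holds everywhere.
\end{thm}

In particular, $f^*\le C_nG$ and $(\hat f)^*\ge F$. Together with \eqref{JT} this gives the next result, which assumes no convexity and no triangle inequality.

\begin{cor}\label{transfer}
Let $X,Y:\D\to[0,\infty]$ be order preserving and positively homogeneous. Let $C$ be the least constant such that $X((\hat f)^*)\le CY(f^*)$ for all $f\in L^1(\R^n)$. Let $C^*$ be the least constant such that $X(F)\le C^*Y(G)$ whenever $F\prec G$ and $G\in L^1$. Then $C^*/C_n\le C\le D^{1/2}C^*$.
\end{cor}

We begin with some elementary facts. The functional $N_z$ is order preserving and subadditive, and $N_z(G)^2$ is concave and non-decreasing in $z$. Its two expressions, and Hardy's inequality, give
\begin{equation}\label{Nup}
N_z(G)\le z^{1/2}\|G\|_1,\qquad N_z(G)\le2\|G\|_2,
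\end{equation}
and, for $G\in\D$,
\begin{equation}\label{Nlow}
N_z(G)\ge z^{1/2}\int_0^{1/z}G,\qquad N_z(G)^2\ge\int_{1/z}^\infty G^2.
\end{equation}
If $\tau_{j+1}\ge2\tau_j$ and $c_j\ge0$, then expanding the square and using $\min(\tau_i,\tau_j)\le2^{-|i-j|/2}(\tau_i\tau_j)^{1/2}$ shows that
\begin{equation}\label{lac}
\Big\|\sum_jc_j\chi_{(0,\tau_j)}\Big\|_2^2\lesssim\sum_jc_j^2\tau_j.
\end{equation}

\begin{lem}\label{slice}
Suppose $G\in\D$ tends to zero at infinity, and $(0,\infty)$ is partitioned into countably many intervals $S_i$. Then there are $G_i\in\D$, constant to the left of $S_i$ and zero to the right of $S_i$, such that $G\le\sum_iG_i\le2G$ and $\sum_iG_i^p\lesssim G^p$ for each $p>0$.
\end{lem}

\begin{proof}
Write $\{G>2^k\}=(0,t_k)$ and let $G_i=\sum_{k:\,t_k\in S_i}2^k\chi_{(0,t_k)}$. A sum of distinct powers of $2$ is at most twice its largest term. Also, $\sum_{2^k<G}2^k$ lies between $G$ and $2G$, and $\sum_{2^k<G}2^{kp}\lesssim G^p$.
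\end{proof}

Two standard tools are taken from \cite[Chapter VIII]{Stein}. The first is van der Corput's lemma: if $\Theta$ is a real $C^2$ function on an interval $I$ and $\Theta'$ is monotone, then
\begin{equation}\label{vdC}
\bigg|\int_Ie^{i\Theta}m\bigg|\lesssim\bigg(\sup_I|m|+\int_I|m'|\bigg)\min\bigg(\frac1{\inf_I|\Theta'|},\frac1{\inf_I|\Theta''|^{1/2}}\bigg).
\end{equation}
The second concerns $\sigma(r)=\int_{S^{n-1}}e^{2\pi ir\theta_1}\,d\theta$. We have $|\sigma(r)|\lesssim r^{-(n-1)/2}$ for $r>0$, and for $r\ge1$,
\begin{equation}\label{Bessel}
\sigma(r)=\sum_\pm e^{\pm2\pi ir}s_\pm(r),\qquad|s_\pm(r)|+r|s_\pm'(r)|\lesssim r^{-(n-1)/2}.
\end{equation}

The function $\hat f$ will be a sum of oscillating blocks. Oscillation is what keeps $f$ small, as in the Hardy--Littlewood series used in \cite[Section 7]{RS}; see \cite[Chapter V]{Z}. The difficulty is to stop the sum from vanishing where two blocks meet. For this reason the blocks run along the parabolic arc
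\[
\gamma(\theta)=\cos2\theta+i\sin\theta
\]
rather than around the unit circle. The function $\gamma$ is a combination of $e^{\pm i\theta}$ and $e^{\pm2i\theta}$, so it has mean zero. It equals $1$ on $\pi\Z$. Most importantly, it cannot be cancelled by a positive number:
\begin{equation}\label{arc}
|\alpha\gamma(\theta)+\beta|\ge(\alpha+\beta)/5,\qquad\alpha,\beta\ge0.
\end{equation}
Indeed, if $|\sin\theta|\le1/2$, the real part of $\alpha\gamma(\theta)+\beta$ is at least $\alpha/2+\beta$. Otherwise its modulus is at least $\max(\alpha/2,\beta-\alpha)$.

Call $A:(0,\infty)\to(0,\infty)$ \emph{regular} if $A$ is non-increasing and $\rho^{n+1/2}A(\rho)^2$ is non-decreasing. A regular function is locally Lipschitz and satisfies
\begin{equation}\label{reg}
|A'(\rho)|\le nA(\rho)/\rho,\qquad A(t)\le(1+|t-\rho|/t)^nA(\rho)\qquad(t,\rho>0).
\end{equation}
The next lemma builds one block.

\begin{lem}\label{block}
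There are constants $L,\Lambda_0,C_0\ge2$, depending only on $n$, for which the following holds. Suppose $A$ is regular, $J=[a,b)$ with $0<a<b\le\infty$, and $R,\mu>0$. Suppose also that $\lambda=Ra\ge\Lambda_0$ and
\begin{equation}\label{hyp}
\int_JA(\rho)^2\rho^{n-1}\,d\rho\le\mu,\qquad\sup_{\rho\in J}A(\rho)^2\rho^n\le\mu\lambda^{1/2}.
\end{equation}
Then there are a function $H\ge0$ equal to $A$ on $J$, a real function $\Phi$ vanishing off $J$, and a radial function $g$, such that $|g|\le C_0(\mu/R^n)^{1/2}\chi_{\{|x|<LR\}}$ and
\begin{equation}\label{err}
|\hat g(\rho)-H(\rho)\gamma(\Phi(\rho))|\le\tfrac1{20}H(\rho)+C_0\lambda^{-1/(2n)}A(\rho)\chi_{[a/2,2b]}(\rho),\qquad\rho>0.
\end{equation}
\end{lem}

\begin{proof}
Replacing $A(\rho)$ by $(R^n\mu)^{-1/2}A(\rho/R)$ and $J$ by $RJ$, we may assume that $R=\mu=1$ and $a=\lambda$. Set $\varepsilon=a^{-1/(2n)}$, so that $\varepsilon a\ge a^{1/2}$, and set $B(\rho)=A(\rho)\rho^{(n-1)/2}$. By \eqref{hyp},
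\begin{equation}\label{B}
\int_JB^2\le1,\qquad B(\rho)\le a^{-1/4}(a/\rho)^{1/2}\quad(\rho\in\overline J).
\end{equation}
Let $\bar\rho$ be the point of $\overline J$ nearest to $\rho$, and define
\[
H(\rho)=A(\bar\rho)(1+|\rho-\bar\rho|)^{-n-1}.
\]
By \eqref{reg}, $|H'|\lesssim H$ and
\begin{equation}\label{temp}
H(t)\le(1+|t-\rho|)^{2n+1}H(\rho),\qquad t,\rho\ge0.
\end{equation}
On $\overline J$ let $\Phi_0(\rho)=\int_a^\rho(1+\int_a^tB^2)\,dt$, so that $1\le\Phi_0'\le2$ and $\Phi_0''=B^2$. If $b<\infty$, let $b'$ be the last point of $\overline J$ at which $\Phi_0\in\pi\Z$; then $b-b'\le\pi$. If $b=\infty$, let $b'=\infty$. Put $J'=[a,b')$, let $\Phi=\Phi_0$ on $J'$ and $\Phi=0$ elsewhere, and set $h=H\gamma(\Phi)$. Then $h$ is continuous, $|h|+|h'|\lesssim H$, and $h\in L^2(\R^n)$. Denote its inverse Fourier transform by $\check h$.

\emph{Step 1: $|\check h(r)|\lesssim1$ for $r\ge\varepsilon$.} Note that $r^{-(n-1)/2}\le a^{1/4}$. Off $J'$ we have $h=H$, and by \eqref{B} this part of $h$ contributes at most a constant times
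\[
r^{-(n-1)/2}\int_{(0,\infty)\setminus J'}H(\rho)\rho^{(n-1)/2}\,d\rho\lesssim r^{-(n-1)/2}\sup_JB\le1.
\]
For the rest, put $a_i=2^ia$, $B_i=B(a_i)$ and $J_i=J'\cap[a_i,2a_i)$, for those $i\ge0$ with $J_i\ne\emptyset$. Since $r\rho\ge1$ on $J'$, formula \eqref{Bessel} reduces the task to bounding $\sum_i|T_i|$, where
\[
T_i=\int_{J_i}e^{i\Theta(\rho)}A(\rho)\rho^{n-1}s_\pm(r\rho)\,d\rho,\qquad\Theta(\rho)=l\Phi_0(\rho)\pm2\pi r\rho,
\]
and $l\in\{\pm1,\pm2\}$. We have $B\approx B_i$ on $[a_i/2,4a_i]$. The supremum and the variation of the amplitude in $T_i$ are $\lesssim r^{-(n-1)/2}B_i$.

If $r\le1/(4\pi)$, then $|\Theta'|\ge1/2$, and \eqref{vdC} and \eqref{B} give $\sum|T_i|\lesssim a^{1/4}\sum B_i\lesssim1$.

Now suppose $r>1/(4\pi)$, and put $X_i=a_iB_i$. Regularity gives $X_{i+1}\ge2^{1/4}X_i$, and trivially $|T_i|\lesssim X_i$. Since $\Theta'$ is monotone, there is a $\rho_0\in[a,b']$ such that $|\Theta'|$ decreases on $(a,\rho_0)$ and increases on $(\rho_0,b')$. At most four $i$ have $\rho_0\in[a_i/2,4a_i]$. For these, $|T_i|\lesssim1$ by \eqref{vdC}, because $|\Theta''|\gtrsim B_i^2$ on $J_i$. For any other $i$, one of the intervals $[a_i/2,a_i]$ and $[2a_i,4a_i]$ lies between $\rho_0$ and $J_i$. Hence $|\Theta'|\gtrsim a_iB_i^2$ on $J_i$, and \eqref{vdC} gives $|T_i|\lesssim1/X_i$. Altogether,
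\[
\sum_i|T_i|\lesssim1+\sum_i\min(X_i,1/X_i)\lesssim1.
\]

\emph{Step 2: the function $g$.} Let $h_0=h\chi_{[3a/4,5b/4]}$. Since $A\le1$ on $J$, the definition of $H$ gives $\|h-h_0\|_{L^1(\R^n)}\lesssim1$. So $\check h-\check h_0$ is bounded on $\R^n$. Fix a smooth radial $\zeta$, supported in $\{|x|<1\}$ and equal to $1$ for $|x|\le1/2$, and define
\[
g(x)=\check h(x)\zeta(x/L)-\check h_0(x)\zeta(x/(2\varepsilon)).
\]
This function vanishes for $|x|\ge L$. It equals $\check h-\check h_0$ for $|x|\le\varepsilon$, and both of its terms are bounded for $|x|\ge\varepsilon$ by Step 1. Thus $|g|\lesssim1$. With $\kappa_t(y)=t^n\hat\zeta(ty)$, which has integral $1$, we have
\[
\hat g=h*\kappa_L-h_0*\kappa_{2\varepsilon}.
\]

\emph{Step 3: the error.} Let $|y|=\rho$. By \eqref{temp}, $|h(y-v)-h(y)|\lesssim|v|(1+|v|)^{2n+1}H(\rho)$ for $v\in\R^n$. Therefore $|h*\kappa_L-h|\lesssim H/L$, and we fix $L$ so that $|h*\kappa_L-h|\le H/40$.

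If $\rho\notin[a/2,2b]$, then $y$ is at distance at least $a/4$ from the support of $h_0$. By \eqref{temp} and the rapid decay of $\hat\zeta$,
\[
|h_0*\kappa_{2\varepsilon}(y)|\lesssim H(\rho)\int_{|v|\ge a/4}|v|^{2n+1}|\kappa_{2\varepsilon}(v)|\,dv\lesssim H(\rho)a^{2n+1}(\varepsilon a)^{-4n-4}\le H(\rho)/a.
\]
So this term is at most $H(\rho)/40$ if $\Lambda_0$ is large enough.

If $\rho\in[a/2,2b]$, write
\[
h_0*\kappa_{2\varepsilon}(y)=\int_0^\infty h_0(t)k(t)\,dt,\qquad k(t)=t^{n-1}\int_{S^{n-1}}\kappa_{2\varepsilon}(y-t\theta)\,d\theta.
\]
Any sphere meets a ball of radius $s$ in a set of area $\lesssim s^{n-1}$. Also $|y-t\theta|\ge|t-\rho|$, and $1/t\lesssim\varepsilon$ for $t\ge3a/4$. Hence, for such $t$,
\[
|k(t)|+\varepsilon^{-1}|k'(t)|\lesssim\varepsilon(1+\varepsilon|t-\rho|)^{-n-2}.
\]
By \eqref{reg}, the supremum and the variation of $Ak$ on $[3a/4,\infty)$ are then $\lesssim\varepsilon A(\rho)$. On $J'$ we have $h_0=A\gamma(\Phi_0)$ with $\Phi_0'\ge1$, so \eqref{vdC} gives $|\int_{J'}h_0k|\lesssim\varepsilon A(\rho)$. Off $J'$ we have $|h_0(t)|\lesssim A(t)(1+|t-\bar t|)^{-n-1}$, and the last factor has integral $\lesssim1$ there. This part is therefore also $\lesssim\varepsilon A(\rho)$, which proves \eqref{err}.
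\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $F\ne0$. Let $\Lambda\ge\Lambda_0$ be a constant, depending only on $n$, to be fixed below.

\emph{Step 1: discretization.} Lemma \ref{slice}, applied to the intervals $[\omega_n2^{jn},\omega_n2^{(j+1)n})$ for $j\in\Z$, gives numbers $c_j\ge0$ such that
\begin{equation}\label{layers}
\tfrac12\sum_jc_j\chi_{\{|x|<2^j\}}\le G^\circ\le\sum_jc_j\chi_{\{|x|<2^{j+1}\}}.
\end{equation}
Put $R_j=2^j/L$ and $\mu_j=c_j^22^{jn}$, and let
\[
P(\rho)=\sum_{R_j\rho<\Lambda}c_j2^{jn},\qquad E(\rho)=\sum_{R_j\rho\ge\Lambda}\mu_j.
\]
Both sums are finite because $G\in L^1+L^2$. The function $E$ is non-decreasing and right continuous. By \eqref{Nup} and \eqref{lac}, $N_{\omega_n\rho^n}(G)^2\lesssim\rho^nP(\rho)^2+E(\rho)$.

Next define
\[
A(\rho)^2=(n+\tfrac12)\rho^{-n-1/2}\int_0^\rho F^\circ(t)^2t^{n-1/2}\,dt,\qquad M(\rho)=\int_0^\rho A(t)^2t^{n-1}\,dt.
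\]
Then $A$ is regular and $A\ge F^\circ$. By Fubini's theorem, $M(\rho)\le(2n+1)\int_0^\rho F^\circ(t)^2t^{n-1}\,dt$. So, after multiplying $F$ by a constant depending only on $n$, we may assume that
\begin{equation}\label{MPE}
M(\rho)\le\rho^nP(\rho)^2+E(\rho),\qquad\rho>0.
\end{equation}
Since $A$ is non-increasing, $A(\rho)^2\rho^n\le nM(\rho)$ and $M(2\rho)\le2^nM(\rho)$. For $m\in\Z$ let
\[
I_m=\{\rho:2^m\le M(\rho)<2^{m+1},\ E(\rho)\ge2^{m-1}\}.
\]
These sets are disjoint, and each is either empty or an interval $[\alpha_m,\beta_m)$ with $\alpha_m>0$. If $\rho$ lies in none of them, then $E(\rho)\le M(\rho)/2$, and \eqref{MPE} gives
\begin{equation}\label{AP}
A(\rho)\le\sqrt{2n}\,P(\rho).
\end{equation}

\emph{Step 2: the positive part.} Take a bounded radial $\varphi$, supported in the unit ball, with $\hat\varphi\ge0$ everywhere and $\hat\varphi(y)\ge\sqrt{2n}$ for $|y|\le L\Lambda$. (A multiple of $\chi_Q*\chi_Q$, with $Q$ a small ball centred at the origin, will do.) Let $f_0(x)=\sum_jc_j\varphi(2^{-j}x)$. By \eqref{layers}, $|f_0|\lesssim G^\circ$ and the series converges in $L^1+L^2$. Hence, almost everywhere,
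\begin{equation}\label{f0}
\hat f_0(y)=\sum_jc_j2^{jn}\hat\varphi(2^jy)\ge\sqrt{2n}\,P(|y|).
\end{equation}

\emph{Step 3: the blocks.} We share the masses $\mu_j$ among the intervals $I_m$. Let $\mu_{j,m}$ be the length of
\[
\Big(\sum_{i>j}\mu_i,\ \sum_{i\ge j}\mu_i\Big]\cap(2^{m-2},2^{m-1}].
\]
For fixed $j$, all but at most two of the non-zero $\mu_{j,m}$ are equal to $2^{m-2}$, and none exceeds $\mu_j$. Therefore
\begin{equation}\label{share}
\sum_m\mu_{j,m}^{1/2}\lesssim\mu_j^{1/2}=c_j2^{jn/2}.
\end{equation}

Fix $m$ with $I_m\ne\emptyset$, and let $j_m$ be the least $j$ with $R_j\alpha_m\ge\Lambda$. Since $E(\alpha_m)\ge2^{m-1}$, we have $\sum_{j\ge j_m}\mu_{j,m}=2^{m-2}$. The terms of this sum that fail to satisfy
\begin{equation}\label{keep}
\mu_{j,m}\ge2^{m-5}\,2^{-(j-j_m)/2}
\end{equation}
add up to less than $2^{m-3}$. So we can choose finitely many $j\ge j_m$ that satisfy \eqref{keep} and have $\sum\mu_{j,m}\ge2^{m-4}$. The integral of $A^2\rho^{n-1}$ over $I_m$ is at most $2^m$. Hence $I_m$ can be partitioned into intervals $J_{j,m}=[a_{j,m},b_{j,m})$, one for each chosen $j$, with
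\[
\int_{J_{j,m}}A^2\rho^{n-1}\,d\rho\le16\mu_{j,m}.
\]
Moreover $\lambda_{j,m}=R_ja_{j,m}\ge\Lambda2^{j-j_m}$, so on $J_{j,m}$ inequality \eqref{keep} gives
\[
A^2\rho^n\le n2^{m+1}\le64n\,\mu_{j,m}\lambda_{j,m}^{1/2}.
\]
Thus Lemma \ref{block} applies with $J=J_{j,m}$, $R=R_j$ and $\mu=64n\mu_{j,m}$. It produces functions $g_{j,m}$, $H_{j,m}$ and $\Phi_{j,m}$. Define
\[
f=f_0+\sum_{j,m}g_{j,m}.
\]
By \eqref{share} and \eqref{layers},
\[
\sum_{j,m}|g_{j,m}|\lesssim\sum_jc_j\chi_{\{|x|<2^j\}}\le2G^\circ.
\]
So $|f|\lesssim G^\circ$, and the series converges in $L^1+L^2$.

\emph{Step 4: the lower bound.} Fix $\rho>0$. If $\rho\in[a_{j,m}/2,2b_{j,m}]$, then $M(\rho/2)/2\le2^m\le M(2\rho)$, which leaves at most $2n+2$ values of $m$. The last terms in \eqref{err}, summed over all the blocks, therefore total at most
\[
(2n+2)C_0\Lambda^{-1/(2n)}\sum_{i\ge0}2^{-i/(2n)}A(\rho).
\]
Fix $\Lambda$ so that this is at most $A(\rho)/20$.

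Now let $\rho=|y|$, where \eqref{f0} holds at $y$. Consider any finite set of blocks that includes the block whose interval contains $\rho$, if there is one. Summing over this set, put $S=\hat f_0(y)+\sum H_{j,m}(\rho)$. If $\rho\in J_{j,m}$, then $H_{j,m}(\rho)=A(\rho)$, and if $\rho$ lies in no such interval, then \eqref{AP} and \eqref{f0} apply. In both cases $S\ge A(\rho)$. The intervals are disjoint, so at most one $\Phi_{j,m}(\rho)$ is non-zero. Since $\gamma(0)=1$, inequality \eqref{arc} gives
\[
\Big|\hat f_0(y)+\sum H_{j,m}(\rho)\gamma(\Phi_{j,m}(\rho))\Big|\ge S/5.
\]
By \eqref{err},
\[
\Big|\hat f_0(y)+\sum\hat g_{j,m}(y)\Big|\ge\frac S5-\frac S{20}-\frac{A(\rho)}{20}\ge\frac{A(\rho)}{10}.
\]
The partial sums on the left converge to $\hat f$ in $L^\infty+L^2$, so a subsequence converges almost everywhere. Thus $10|\hat f|\ge A\ge F^\circ$ almost everywhere. If $G\in L^1$, then $\hat f$ is continuous, as is $A$, and the bound holds everywhere (with $F^\circ(0)=F(0+)$). Replacing $f$ by $10f$ completes the proof.
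\end{proof}

\section{Explicit weight conditions}\label{explicit}

Let $0<p,q<\infty$, and let $u$ and $w$ be arbitrary weights on $(0,\infty)$, with primitives $\cU(t)=\int_0^tu$ and $\cW(t)=\int_0^tw$. Define indices in $(0,\infty]$ by
\[
\frac1r=\Big(\frac1q-\frac1p\Big)_+,\quad\frac1s=\Big(\frac1q-\frac12\Big)_+,\quad\frac1{p_1}=\Big(1-\frac1p\Big)_+,\quad\frac1{p_2}=\Big(\frac12-\frac1p\Big)_+.
\]
With all norms taken with respect to $dt/t$, set
\begin{align*}
\phi(z)&=\big\|t^{-1/2}\cU(t)^{1/q}\big\|_{L^s(z,\infty)},\\
\psi(z)&=z^{1/2}\big\|t\,\cW(t)^{-1/p}\big\|_{L^{p_1}(0,1/z)}+\big\|t^{1/2}\cW(t)^{-1/p}\big\|_{L^{p_2}(1/z,\infty)}.
\end{align*}
The function $\phi$ is non-increasing, and the substitution $t\mapsto zt$ shows that $z^{1/2}\phi(z)$ is non-decreasing. By Lemma \ref{local} below, $\psi$ is equivalent to a non-decreasing function whose quotient by $z^{1/2}$ is non-increasing. So each of $\phi$ and $\psi$ is identically zero, identically infinite, or positive and finite everywhere.

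When both are positive and finite, $\phi$ is continuous, and we put
\[
\vartheta(z)=\log_2\frac{\phi(z)}{\phi(4z)}\in[0,1],\qquad\Delta(z)=\min(\vartheta(z),1-\vartheta(z)),
\]
and
\begin{equation}\label{A}
\cA(u,w)=\sup_{z>0}\phi(z)\psi(z)+\bigg(\int_0^\infty\big(\phi(z)\psi(z)\big)^r\Delta(z)\,\frac{dz}z\bigg)^{1/r}.
\end{equation}
The integral term is omitted if $p\le q$. In the degenerate cases $\cA(u,w)=\sup\phi\psi$, which is then $0$ or $\infty$.

\begin{thm}\label{Lorentz}
Let $0<p,q<\infty$, and let $u$ and $w$ be any weights. Inequality \eqref{Lor} holds if and only if $\cA(u,w)<\infty$. The best constant satisfies $C\approx\cA(u,w)$.
\end{thm}

Write $\|F\|_u=(\int_0^\infty F^qu)^{1/q}$ and $\|G\|_w=(\int_0^\infty G^pw)^{1/p}$. Let $C^*(u,w)$ be the least constant such that $\|F\|_u\le C^*\|G\|_w$ whenever $F\prec G$ and $G\in L^1$. By Corollary \ref{transfer}, it is enough to show that $C^*(u,w)\approx\cA(u,w)$. We do this by discretization, a technique for which we refer to Gogatishvili and Pick \cite{GP}.

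The first lemma is a variant of the embedding theorems of Sawyer \cite{Saw} and Stepanov \cite{Step}. Say that $F\in\D$ is \emph{$z$-normalized} if $F\le z^{-1/2}$ and $\|F\|_2\le1$.

\begin{lem}\label{local}
For each $z>0$,
\begin{align*}
\phi(z)&\approx\sup\{\|F\|_u:F\text{ is $z$-normalized}\},\\
\psi(z)&\approx\sup\{N_z(G):G\in\D\cap L^1,\ \|G\|_w\le1\}.
\end{align*}
\end{lem}

\begin{proof}
Let $t_j=2^jz$ for $j\ge0$. Since $\cU$ is monotone, $\phi(z)\approx\|t_j^{-1/2}\cU(t_j)^{1/q}\|_{\ell^s}$. By H\"older's inequality and its converse,
\[
\phi(z)^q\approx\sup\Big\{\sum_jc_j^q\,\cU(t_j):c_j\ge0,\ \sum_jc_j^2t_j\le1\Big\}.
\]
If $F$ is $z$-normalized, take $c_0=F(0+)$ and $c_j=F(t_{j-1})$ for $j\ge1$. Then $\sum c_j^2t_j\le5$ and $\|F\|_u^q\le\sum c_j^q\,\cU(t_j)$. Conversely, given $c_j$ with $\sum c_j^2t_j\le1$, let $F=(\sum c_j^q\chi_{(0,t_j)})^{1/q}$, so that $\|F\|_u^q=\sum c_j^q\,\cU(t_j)$. On $[t_{i-1},t_i)$, or on $(0,t_0)$ if $i=0$, we have $F^2\lesssim\sum_{j\ge i}2^{(j-i)/2}c_j^2$. This gives $F\lesssim z^{-1/2}$ and $\|F\|_2\lesssim1$, and proves the first equivalence.

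For the second, let $\tau_j=2^j/z$ for $j\in\Z$, and put
\[
n(c)=z^{1/2}\sum_{j\le0}c_j\tau_j+\Big(\sum_{j>0}c_j^2\tau_j\Big)^{1/2}.
\]
H\"older's inequality, its converse and the monotonicity of $\cW$ show that $\psi(z)$ is equivalent to the supremum of $n(c)$ over finitely supported $c\ge0$ with $\sum c_j^p\,\cW(\tau_j)\le1$. For such a $c$, the function $G=\max_jc_j\chi_{(0,\tau_j)}$ has $\|G\|_w\le1$, and $N_z(G)\gtrsim n(c)$ by \eqref{Nlow}. Conversely, given $G$, apply Lemma \ref{slice} to the intervals $[\tau_j,\tau_{j+1})$, and let $c_j$ be the value of $G_j$ on $(0,\tau_j)$. Then $\sum c_j^p\,\cW(\tau_j)\lesssim\|G\|_w^p$, and $N_z(G)\lesssim n(c)$ by \eqref{Nup} and \eqref{lac}.
\end{proof}

If $F$ is $z$-normalized, then $\int_0^xF^2\le\min(1,x/z)$, and so $N_z(G)F\prec G$ by concavity. Hence $\sup\phi\psi\lesssim C^*$. This settles the degenerate cases with $\cA=\infty$. Those with $\cA=0$ are trivial, since then $u=0$ almost everywhere or $\cW\equiv\infty$. From now on $\phi$ and $\psi$ are positive and finite.

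For $K>1$, call a finite sequence $z_0<\dots<z_k$ \emph{$K$-separated} if
\[
\phi(z_{j+1})\le\phi(z_j)/K\quad\text{and}\quad z_{j+1}^{1/2}\phi(z_{j+1})\ge Kz_j^{1/2}\phi(z_j),\qquad0\le j<k.
\]
We abbreviate $\phi_j=\phi(z_j)$ and $\theta_j=\phi(z_j)\psi(z_j)$. Let $\cS$ be the supremum of $\|\theta_j\|_{\ell^r}$ over all $2$-separated sequences. Splitting a sequence into finitely many subsequences shows that using $K$-separated sequences, for a fixed $K\ge2$, changes $\cS$ only by a constant factor.

Given $0<z_0<Z<\infty$, choose $z_{j+1}\le Z$ successively as the least point satisfying both conditions with $K=2$. Since $z_{j+1}\ge16z_j$, the process stops at some $z_k$. Put $z_{k+1}=Z$. By continuity, for each $0\le j\le k$,
\begin{equation}\label{types}
\text{(I)}\ \ \phi_j\le2\phi_{j+1}\qquad\text{or}\qquad\text{(II)}\ \ z_{j+1}^{1/2}\phi_{j+1}\le2z_j^{1/2}\phi_j.
\end{equation}
We call this the \emph{greedy sequence} of $[z_0,Z]$. Note that $\theta_{k+1}\le\cS$, because a single point is a separated sequence.

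\begin{lem}\label{disc}
$C^*(u,w)\approx\cS$.
\end{lem}

\begin{proof}
\emph{Upper bound.} Let $F\prec G$ with $G\in L^1$ and $\|G\|_w<\infty$. By monotone convergence we may assume that $F$ is constant on $(0,z_0]$ and vanishes on $[Z,\infty)$, for some $0<z_0<Z<\infty$. Take the greedy sequence and put $n_j=N_{z_j}(G)$. Then $F=\max_{0\le j\le k}F_j$, where $F_j=\min(F,F(z_j))\chi_{(0,z_{j+1})}$. Since $F\prec G$, we have $F_j\le n_jz_j^{-1/2}$ and $\|F_j\|_2\le n_{j+1}$.

In case (I), $F_j$ is $n_{j+1}$ times a $z_j$-normalized function, so $\|F_j\|_u\lesssim n_{j+1}\phi_{j+1}$. In case (II), $F_j$ is $n_j(z_{j+1}/z_j)^{1/2}$ times a $z_{j+1}$-normalized function, so $\|F_j\|_u\lesssim n_j\phi_j$. By Lemma \ref{local}, $n_{k+1}\phi_{k+1}\lesssim\cS\|G\|_w$. Therefore
\begin{equation}\label{Fsum}
\|F\|_u^q\lesssim\sum_{j=0}^k(n_j\phi_j)^q+\cS^q\|G\|_w^q.
\end{equation}

Apply Lemma \ref{slice} to the intervals $S_0=[1/z_0,\infty)$, $S_i=[1/z_i,1/z_{i-1})$ for $1\le i\le k$, and $S_{k+1}=(0,1/z_k)$. Then $\sum\|G_i\|_w^p\lesssim\|G\|_w^p$. Let $0\le j\le k$. If $i\le j$, then $G_i$ is constant on $(0,1/z_i)$, so \eqref{Nup}, \eqref{Nlow} and Lemma \ref{local} give
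\[
N_{z_j}(G_i)\le2\|G_i\|_2\lesssim N_{z_i}(G_i)\lesssim\psi(z_i)\|G_i\|_w.
\]
If $i>j$, then $G_i$ vanishes beyond $1/z_{i-1}$, so
\[
N_{z_j}(G_i)\le z_j^{1/2}\|G_i\|_1\le\Big(\frac{z_j}{z_{i-1}}\Big)^{1/2}N_{z_{i-1}}(G_i)\lesssim\Big(\frac{z_j}{z_{i-1}}\Big)^{1/2}\psi(z_{i-1})\|G_i\|_w.
\]
Multiplying by $\phi_j$ and using separation, we get
\[
n_j\phi_j\lesssim\sum_{i\le j}2^{-|i-j|}\theta_i\|G_i\|_w+\sum_{i>j}2^{-|i-j|}\theta_{i-1}\|G_i\|_w.
\]
Convolution with $2^{-|i|}$ is bounded on $\ell^q$ for every $q>0$. So H\"older's inequality and \eqref{Fsum} give $\|F\|_u\lesssim\cS\|G\|_w$.

\emph{Lower bound.} Let $z_0<\dots<z_k$ be $K$-separated, where $K\ge4$ will depend only on $q$. Choose $z_j$-normalized $F_j$ with $\|F_j\|_u\gtrsim\phi_j$, and $G_j\in\D\cap L^1$ with $\|G_j\|_w\le1$ and $N_{z_j}(G_j)\gtrsim\psi(z_j)$. Let $c_j>0$ satisfy $\sum c_j^p\le1$, and put $G=\max c_jG_j$ and $d_j=c_j\psi(z_j)$. Then $\|G\|_w\le1$ and, by concavity,
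\begin{equation}\label{NG}
N_x(G)^2\gtrsim\max_jd_j^2\min(1,x/z_j),\qquad x>0.
\end{equation}

Put $y_j=d_j\phi_j=c_j\theta_j$, and call $j$ a \emph{peak} if $y_j\ge2^{-|i-j|}y_i$ for all $i$. For each $i$, any $j$ that maximizes $2^{-|i-j|}y_j$ is a peak, and it satisfies $y_i\le2^{-|i-j|}y_j$. Thus $\sum_iy_i^q\lesssim\sum_{\rm peaks}y_j^q$. If $i<j$ are peaks, separation gives
\[
d_j\ge2^{j-i}d_i\qquad\text{and}\qquad d_jz_j^{-1/2}\le2^{i-j}d_iz_i^{-1/2}.
\]
So $F=\max_{\rm peaks}d_jF_j$ satisfies
\[
\int_0^xF^2\le\sum_{\rm peaks}d_j^2\min(1,x/z_j)\lesssim\max_jd_j^2\min(1,x/z_j).
\]
By \eqref{NG}, a constant multiple of $F$ is $\prec G$. Hence $\|F\|_u\lesssim C^*$.

On the other hand, $F_j\le z_j^{-1/2}$ everywhere, and $F_j\le z_{j+1}^{-1/2}$ beyond $z_{j+1}$. So Lemma \ref{local} gives
\begin{align*}
\|F_j\chi_{(0,z_{j-1})}\|_u&\lesssim(z_{j-1}/z_j)^{1/2}\phi_{j-1}\le\phi_j/K,\\
\|F_j\chi_{(z_{j+1},\infty)}\|_u&\le\|\min(F_j,z_{j+1}^{-1/2})\|_u\lesssim\phi_{j+1}\le\phi_j/K.
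\end{align*}
For $K$ large enough it follows that $\int_{z_{j-1}}^{z_{j+1}}F_j^qu\gtrsim\phi_j^q$, where we now take $z_{-1}=0$ and $z_{k+1}=\infty$. These intervals overlap at most twice, so $\|F\|_u^q\gtrsim\sum_{\rm peaks}y_j^q$. Thus $\|c_j\theta_j\|_{\ell^q}\lesssim C^*$. The supremum over $c$ gives $\|\theta_j\|_{\ell^r}\lesssim C^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lorentz}]
It remains to show that $\cS\approx\cA(u,w)$. This is clear if $r=\infty$, so let $r<\infty$. Use the variable $y=\log_4z$, and put
\[
\xi(y)=-\log_2\phi(z),\qquad\eta(y)=y-\xi(y)=\log_2(z^{1/2}\phi(z)).
\]
Both functions are non-decreasing and $1$-Lipschitz. We have $\vartheta=\xi(y+1)-\xi(y)$ and $1-\vartheta=\eta(y+1)-\eta(y)$. Hence $\vartheta$ is $1$-Lipschitz in $y$. Also, over any bounded interval, $\int\vartheta\,dy$ differs from the increment of $\xi$ by at most $1$, and $\int(1-\vartheta)\,dy$ differs from the increment of $\eta$ by at most $1$.

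Take the greedy sequence of an arbitrary interval $[z_0,Z]$. By \eqref{types}, $\int\Delta\,dy\le2$ over each $[z_j,z_{j+1}]$. On that interval $\phi\psi\lesssim\theta_{j+1}$ in case (I), and $\phi\psi\lesssim\theta_j$ in case (II). Summing over $j$ and letting $[z_0,Z]$ exhaust $(0,\infty)$ gives $\cA\lesssim\cS$.

Conversely, take a $4$-separated sequence, let $y_j=\log_4z_j$, and fix $0<j<k$. Choose $y^-\in[y_{j-1},y_j)$ with $\eta(y^-)=\eta(y_j)-2$, and $y^+\in(y_j,y_{j+1}]$ with $\xi(y^+)=\xi(y_j)+2$. On $I=[y^-,y^+]$ we have $\phi\psi\gtrsim\theta_j$, by the monotonicity properties of $\psi$. Both $\int_I\vartheta\,dy$ and $\int_I(1-\vartheta)\,dy$ are at least $1$. If $\vartheta$ omits the value $1/2$ on $I$, then $\int_I\Delta\,dy$ equals one of these integrals. If not, then $\Delta\ge1/4$ on a subinterval of $I$ of length $1/4$. In either case
\[
\theta_j^r\lesssim\int_{z_{j-1}}^{z_{j+1}}(\phi\psi)^r\Delta\,\frac{dz}z.
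\]
Sum over $j$, and bound $\theta_0$ and $\theta_k$ by $\sup\phi\psi$, to get $\cS\lesssim\cA$.
\end{proof}

\section{Lebesgue space Fourier inequalities}\label{lebesgue}

Because Theorem \ref{main} controls where $f$ and $\hat f$ are large, it also applies to weights that have not been rearranged. Given weights $U$ and $W$ on $\R^n$, let $u=U^*$ and $1/w=(1/W)^*$. Let $\bar u(t)$ and $\bar w(t)$ be the means of $U$ and $W$ over the sphere $\omega_n|x|^n=t$.

\begin{thm}\label{Lebesgue}
Let $0<p,q<\infty$. For arbitrary $U$ and $W$, the best constant $C$ in \eqref{Leb} satisfies
\[
\cA(\bar u,\bar w)\lesssim C\lesssim\cA(u,w).
\]
Suppose in addition that, for some $K$,
\begin{equation}\label{central}
\int_0^tu\le K\int_0^t\bar u\qquad\text{and}\qquad\int_0^t\bar w\le K\int_0^tw,\qquad t>0.
\end{equation}
Then \eqref{Leb} holds if and only if $\cA(u,w)<\infty$.
\end{thm}

\begin{proof}
The upper bound follows from Theorem \ref{Lorentz}, since \eqref{Lor} implies \eqref{Leb}. For the lower bound, let $F\prec G$ with $G\in L^1$, and apply \eqref{Leb} to the function $f$ of Theorem \ref{main}. In polar coordinates,
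\[
\|F\|_{\bar u}=\bigg(\int_{\R^n}(F^\circ)^qU\bigg)^{1/q}\le CC_n\bigg(\int_{\R^n}(G^\circ)^pW\bigg)^{1/p}=CC_n\|G\|_{\bar w}.
\]
So $\cA(\bar u,\bar w)\approx C^*(\bar u,\bar w)\le CC_n$. Finally, a function in $\D$ is a superposition of functions $\chi_{(0,t)}$, so \eqref{central} gives $C^*(u,w)\le K^{1/p+1/q}C^*(\bar u,\bar w)$.
\end{proof}

If $U$ and $1/W$ are radially non-increasing, then \eqref{central} holds with $K=1$. We then recover, in a different form and for finite indices, the characterization of Saucedo and Tikhonov \cite{ST}. Condition \eqref{central} also holds if such a $U$ is multiplied by the characteristic function of any set that occupies at least a fixed positive proportion of every ball centred at the origin.

The theorem also shows that $\cA(u,w)<\infty$ is the weakest sufficient condition for \eqref{Leb} that depends only on $u$ and $w$. If it fails, then \eqref{Leb} fails for the radially monotone weights with those rearrangements.

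\section{Other Fourier transforms}\label{other}

The lower bound of Theorem \ref{main} holds at every point, so it can be restricted to a lattice. Identify $\mathbb T^n$ with $[-1/2,1/2)^n$.

\begin{cor}
Let $G\in\D\cap L^1$, with $G^\circ(x)=0$ for $|x|\ge1/2$. Let $a_k\ge0$, $k\in\Z^n$, be a non-increasing function of $|k|$ such that
\[
\sum_{|k|\le\rho}a_k^2\le N_{\rho^n}(G)^2,\qquad\rho\ge1.
\]
Then there is an $f\in L^1(\mathbb T^n)$ with $|f|\lesssim G^\circ$ and $|\hat f(k)|\ge a_k$ for every $k\in\Z^n$.
\end{cor}

\begin{proof}
Define $F\in\D$ by $F^\circ(y)=\min\{a_k:|k|\le|y|\}$. Rounding the coordinates of $y$ towards zero gives a lattice point $k$ with $|k|\le|y|$, and each $k$ arises from a set of measure at most $2^n$. Hence $\int_{|y|<\rho}(F^\circ)^2\le2^nN_{\rho^n}(G)^2$ for $\rho\ge1$. For $\rho<1$ the integral is at most $\omega_n\rho^na_0^2$, which is at most $\omega_nN_{\rho^n}(G)^2$ by concavity. So a constant multiple of $F$ is $\prec G$. The function given by Theorem \ref{main} is supported in the cube, and its Fourier coefficients are the values of its Fourier transform on $\Z^n$.
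\end{proof}

Up to a constant, the hypothesis is also necessary, by \eqref{JT} for $\mathbb T^n$. The sufficiency half of Theorem \ref{Lorentz} uses only \eqref{JT}, so it holds on every locally compact abelian group. We have not proved a converse in that generality.

\section{Examples}\label{examples}

The first two examples show that Theorem \ref{main} cannot be strengthened in the most obvious ways. Both use $F=G=\chi_{(0,1)}$, which satisfy $F\prec G$.

\begin{ex}
The constant $C_n$ must grow at least exponentially with $n$.
\end{ex}

\begin{proof}
The sharp Hausdorff--Young inequality \cite{Be} provides an absolute constant $\beta<1$ such that $\|\hat f\|_4\le\beta^n\|f\|_{4/3}$. For the function $f$ of Theorem \ref{main} this gives $1\le\beta^nC_n$.
\end{proof}

\begin{ex}
Neither $F^\circ$ nor $G^\circ$ may be replaced in Theorem \ref{main} by an arbitrary equimeasurable function, even when $n=1$.
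\end{ex}

\begin{proof}
If $F^\circ$ is replaced by the characteristic function of a set of measure $1$ that contains a neighbourhood of every integer, the conclusion contradicts the Riemann--Lebesgue lemma. Next, replace $G^\circ$ by $\chi_E$, where $E=\bigcup_{j=1}^k[j,j+1/k]$. If $|f|\le C\chi_E$, then Minkowski's inequality and Parseval's identity give
\[
\|\hat f\|_{L^2(-1/2,1/2)}\le\int_0^{1/k}\Big(\sum_{j=1}^k|f(j+t)|^2\Big)^{1/2}dt\le Ck^{-1/2}.
\]
So $|\hat f|\ge F^\circ$ forces $C\ge k^{1/2}$.
\end{proof}

We end by evaluating $\cA$ in the range $q<2<p$. For the weights of \cite[Example 7.3]{RS} we have $\cU(t)\approx t^\beta$ for large $t$, with $\beta/q>1/2$. Thus $\phi\equiv\infty$, which accounts for the failure of \eqref{Lor} there. The next example lies on the critical line $\beta/q=1/2$. Its weights are monotone, so it is also within the scope of \cite{ST}; we include it to show the effect of the factor $\Delta$.

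\begin{ex}
Let $0<q<2<p$ and $\alpha>0$. Let $u(t)=(t+e)^{q/2-1}\log^{-\alpha q}(t+e)$, and let $w(t)=t^{p/2-1}$ for $t<1$ and $w(t)=\infty$ for $t\ge1$. Then \eqref{Lor} holds if and only if $\alpha>1/q-1/p$.
\end{ex}

\begin{proof}
The function $\phi$ is finite exactly when $\alpha>1/s$, so assume this. Then $\phi(z)\psi(z)\approx z^{1/2}$ for small $z$. For large $z$,
\[
\phi(z)\approx(\log z)^{1/s-\alpha},\qquad\psi(z)\approx(\log z)^{1/p_2},\qquad\Delta(z)\approx1/\log z.
\]
Since $1/s+1/p_2=1/r$, the quantity \eqref{A} is finite if and only if $\alpha>1/r$.
\end{proof}

By comparison, each of the two additional Hardy inequalities in \cite[Theorem 2.2]{RS} requires $\int_1^\infty t^{-q/2}u(t)\,dt<\infty$, that is, $\alpha>1/q$.

\end{document}
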